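\documentclass[10pt, a4paper, leqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dive}{div}

\allowdisplaybreaks

\title[Cores of steady vortex rings and vortex pairs]{Cores of steady vortex rings and vortex pairs: connectedness, counterexamples and stagnation points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the topology of vortices that travel without change of shape in an ideal fluid.
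The vortex rings given by the variational principle of Fraenkel and Berger are shown to have a connected core for every nondecreasing vorticity function; this removes the convexity assumption in their theorem of 1974.
In contrast, rings given by Benjamin's principle can have arbitrarily many components.
In the plane no variational property is needed: every Steiner symmetric vortex pair has exactly one stagnation point in the open half-plane, and its core is a topological disc.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let \(\Pi = \{z = (x, r) \in \R^2 : r > 0\}\). For a speed \(W > 0\) and a flux constant \(k \ge 0\), the steady vortex ring problem is
\begin{equation}
\label{eqRing}
 \left\{
 \begin{aligned}
  - \frac{1}{r} \dive \frac{\nabla \psi}{r} & = f (\psi - q) & & \text{in \(\Pi\)},\\
  \psi & = 0 & & \text{on \(\partial \Pi\)},\\
  \abs{\nabla \psi}/r & \to 0 & & \text{as \(\abs{z} \to \infty\)},
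 \end{aligned}
 \right.
\end{equation}
where \(q = \frac{W}{2} r^2 + k\), and where the \emph{vorticity function} \(f : \R \to [0, \infty)\) is nondecreasing and is positive exactly on \((0, \infty)\).

A solution \(\psi\) is the Stokes stream function of an axisymmetric Euler flow in \(\R^3\) that travels along the \(x\)-axis. Such flows have been studied since H.\thinspace Helmholtz. The vorticity has magnitude \(r \zeta\), with \(\zeta = f (\psi - q)\), and it is carried by the \emph{core}
\[
 A = \{z \in \Pi : \psi (z) > q (z)\}.
\]
We work with the integral form of \eqref{eqRing}. Set \(d\nu = r \,dx\,dr\) and \(K \xi (z) = \int_\Pi \Gamma (z, z') \xi (z') \,d\nu (z')\), with
\begin{equation}
\label{eqKernel}
 \Gamma (z, z') = \frac{(r r')^2}{2 \pi} \int_0^\pi \frac{\sin^2 \theta}{\bigl(\abs{z - z'}^2 + 2 r r' (1 - \cos \theta)\bigr)^{3/2}} \,d\theta.
\end{equation}
By a \emph{vortex ring} we mean a bounded function \(\zeta \ne 0\) with bounded support such that \(\zeta = f (K \zeta - q)\). Its stream function is \(\psi = K \zeta\).

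The global existence theory is due to L.\thinspace E.\thinspace Fraenkel and M.\thinspace S.\thinspace Berger \cite{FB}. Let \(\mathcal{H}\) be the completion of \(C^\infty_c (\Pi)\) for the norm \(\norm{\varphi}^2 = \int_\Pi \abs{\nabla \varphi}^2 / r\), and let \(F (t) = \int_0^t f\). Under mild conditions on the growth and regularity of \(f\), they maximized \(\int_\Pi F (\varphi - q) \,d\nu\) over a sphere of \(\mathcal{H}\). The maximizer solves \eqref{eqRing} once a positive Lagrange multiplier has been absorbed into \(f\). Accordingly, we call a vortex ring a \emph{Fraenkel--Berger ring} if
\[
 \int_\Pi F (\psi - q) \,d\nu = \max \Bigl\{ \int_\Pi F (\varphi - q) \,d\nu : \varphi \in \mathcal{H} \text{ and } \norm{\varphi} = \norm{\psi} \Bigr\}.
\]

The construction does not say whether the solution is one ring or several concentric rings. Fraenkel and Berger proved that the core is simply connected for smooth \emph{convex} \(f\), and left the general case undecided; see also W.-M.\thinspace Ni \cite{Ni}. The classical argument multiplies \(\psi - q\) by different constants on two components of the core, and it needs \(f\) to be superlinear. Further information is available for particular vorticity functions or for thin cores \cite{AF,dVVS,QZ}. To our knowledge the question has remained open for general \(f\). We settle it without any convexity, growth or continuity assumption.

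\begin{theorem}
\label{theoremConnected}
Let \(W > 0\), \(k \ge 0\), and let \(f\) be any vorticity function. The core of every Fraenkel--Berger ring is connected and simply connected. More precisely, after a translation in \(x\) it has the form
\begin{equation}
\label{eqShape}
 \bigl\{(x, r) : r_- < r < r_+ \text{ and } \abs{x} < \ell (r)\bigr\},
\end{equation}
with \(0 \le r_- < r_+\) and a positive function \(\ell \in C^1 ((r_-, r_+))\).
\end{theorem}

The proof has two steps. We first show that the vorticity increases towards the equator on every sphere about the centre of the ring, so that a disconnected core is split by such a sphere. We then contract the inner part and dilate the outer part. These variations do not change the values of \(\zeta\), which is why the shape of \(f\) plays no role.

\smallskip

A second variational principle was proposed by T.\thinspace B.\thinspace Benjamin \cite{Benjamin} and developed by G.\thinspace R.\thinspace Burton and T.\thinspace V.\thinspace Badiani \cite{Burton87,BB,Burton03}. Define the energy and the impulse by
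\[
 E (\xi) = \frac{1}{2} \int_\Pi \xi \, K \xi \,d\nu, \qquad I (\xi) = \frac{1}{2} \int_\Pi r^2 \xi \,d\nu.
\]
One maximizes \(E\) at fixed impulse among the \emph{rearrangements} of a given function, that is, among the functions with the same distribution with respect to \(\nu\). For this principle connectedness fails.

\begin{theorem}
\label{theoremDisconnected}
For every integer \(m \ge 1\) there exists a vortex ring \(\zeta\), for suitable \(W\), \(k\) and \(f\), that maximizes \(E\) among its rearrangements of impulse \(I (\zeta)\), and such that the support of every maximizer of this problem has at least \(m\) connected components.
\end{theorem}

In particular, theorem~\ref{theoremConnected} does not extend to all solutions of \eqref{eqRing}. The principle of A.\thinspace Friedman and B.\thinspace Turkington \cite{FT}, which constrains both impulse and circulation, is not covered by either theorem.

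\smallskip

We finally consider the planar problem, for which the Green function is
\[
 G (z, z') = \frac{1}{4 \pi} \log \Bigl(1 + \frac{4 r r'}{\abs{z - z'}^2}\Bigr).
\]
Call \(\omega \ne 0\) \emph{admissible} if it is nonnegative, has bounded support and lies in \(L^p (\Pi)\) for some \(p > 2\). Set \(G \omega = \int_\Pi G (\cdot, z') \omega (z') \,dz'\). An admissible \(\omega\) is a \emph{vortex pair} with speed \(W \in \R\) if \(\Psi = G \omega - W r\) satisfies
\begin{equation}
\label{eqPair}
 \int_\Pi \omega \, (\Psi_r \varphi_x - \Psi_x \varphi_r) = 0 \qquad \text{for every \(\varphi \in C^\infty_c (\Pi)\)}.
\end{equation}
This is the Euler equation for a travelling wave, and no vorticity function is assumed. The critical points of \(\Psi\) are the stagnation points in the moving frame. We say that a function \(\xi\) on \(\Pi\) is \emph{Steiner symmetric} if \(\xi (x, r) \ge \xi (x', r)\) for almost every \((x, x', r)\) with \(\abs{x} \le \abs{x'}\).

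Vortex pairs were constructed variationally by J.\thinspace Norbury \cite{Norbury}, Turkington \cite{Turkington} and Burton \cite{Burton88,Burton21}. Pairs that touch the axis, known as Sadovskii vortices, were obtained recently in \cite{CJS,HT,ACJSW}. The closest result to ours that we know is in \cite{Rigidity}, where the core is shown to be contractible for the variational Sadovskii vortices; these have zero flux constant and a power or step vorticity function. The next theorem applies to any profile and any flux constant, uses no extremal property, and describes all the closed streamlines.

\begin{theorem}
\label{theoremPairs}
Let \(\omega\) be a Steiner symmetric vortex pair. Then \(\Psi\) has exactly one critical point in \(\Pi\), at which it attains its maximum \(M > 0\). Moreover,
\begin{itemize}
 \item[--] for every \(t \in (0, M)\), the streamline \(\{\Psi = t\}\) is a \(C^1\) Jordan curve;
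 \item[--] \(\omega\) is almost everywhere equal to a nondecreasing function of \(\Psi\);
 \item[--] up to a null set, the core \(\{\omega > 0\}\) has the form \eqref{eqShape}.
\end{itemize}
\end{theorem}

The symmetry assumption holds automatically in the usual settings.

\begin{corollary}
\label{corollaryPairs}
Let \(\omega\) be admissible. After a translation in \(x\), it is a vortex pair that satisfies the conclusions of theorem~\ref{theoremPairs} in each of the following cases:
\begin{enumerate}[(a)]
 \item \(\omega\) maximizes \(\int_\Pi \omega \, G \omega\) among its rearrangements, for the Lebesgue measure, that have bounded support and the same impulse \(\int_\Pi r \omega\);
 \item \(\omega = f (G \omega - W r - k)\), where \(W > 0\), \(f\) is a vorticity function, and either \(k > 0\), or \(k = 0\) and \(f\) is Lipschitz continuous near \(0\).
\end{enumerate}
\end{corollary}

Section~\ref{sectionSymmetry} contains the symmetry argument common to rings and pairs. Theorem~\ref{theoremConnected} is proved in section~\ref{sectionConnected} and theorem~\ref{theoremDisconnected} in section~\ref{sectionDisconnected}. Section~\ref{sectionPairs} treats the planar problem and does not depend on the two sections before it.

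\section{Symmetry}
\label{sectionSymmetry}

In this section \(\mathcal{G} (z, z')\) denotes either \(r r' \Gamma (z, z')\) or \(G (z, z')\), and
\[
 E (\xi) = \frac{1}{2} \int_\Pi \int_\Pi \mathcal{G} (z, z') \xi (z) \xi (z') \,dz\,dz'.
\]
For fixed \(r\) and \(r'\), both kernels are strictly decreasing functions of \(\abs{x - x'}\). For \(\lambda \in \R\), let \(\Pi_\lambda = \Pi \cap \{x > \lambda\}\) and \(\sigma_\lambda (x, r) = (2 \lambda - x, r)\). Then
\[
 \mathcal{G}_\lambda (z, z') = \mathcal{G} (z, z') - \mathcal{G} (z, \sigma_\lambda z') > 0 \qquad \text{for \(z, z' \in \Pi_\lambda\)}.
\]
We write \(Q\) for the quadrant \(\Pi_0\).

The \emph{polarization} \(\xi^\lambda\) equals \(\min (\xi, \xi \circ \sigma_\lambda)\) on \(\Pi_\lambda\) and \(\max (\xi, \xi \circ \sigma_\lambda)\) elsewhere. It rearranges \(\xi\) on each horizontal line, so it preserves every integral of the form \(\int_\Pi h (r, \xi)\).

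\begin{proposition}
\label{propositionSymmetry}
Let \(\xi\) be admissible. If \(E (\xi^\lambda) \le E (\xi)\) for every \(\lambda \in \R\), then a translate of \(\xi\) in \(x\) is Steiner symmetric.
\end{proposition}

The symmetry of maximizers is well known. We derive it from the equality case in the polarization inequality, as V.\thinspace Moroz and J.\thinspace Van Schaftingen did for Riesz kernels \cite[lemma 5.3]{MVS}; see also \cite{BWW}.

\begin{proof}
We translate so that \(\int_\Pi x \xi = 0\), and we set \(\delta_\lambda = \xi \circ \sigma_\lambda - \xi\) on \(\Pi_\lambda\). Polarization leaves the part of \(\xi\) that is even under \(\sigma_\lambda\) unchanged, and it replaces \(\delta_\lambda\) by \(\abs{\delta_\lambda}\). Hence
\[
 E (\xi^\lambda) - E (\xi) = \int_{\Pi_\lambda} \int_{\Pi_\lambda} \mathcal{G}_\lambda (z, z') \, (\delta_\lambda)_+ (z) \, (\delta_\lambda)_- (z') \,dz\,dz',
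\]
and \(\delta_\lambda\) does not change sign. Its sign is that of \(\lambda\), because
\begin{equation}
\label{eqMoment}
 \int_{\Pi_\lambda} (x - \lambda) \delta_\lambda = \int_\Pi (\lambda - x) \xi.
\end{equation}
By Fubini's theorem, \(\xi\) is Steiner symmetric.
\end{proof}

Suppose now that \(\xi\) is admissible and Steiner symmetric. For almost every \(r'\) and every \(t > 0\), the set \(\{\xi (\cdot, r') > t\}\) is, up to a null set, an interval \((- l (t, r'), l (t, r'))\). Integrating \(- \partial_x \mathcal{G} = \partial_{x'} \mathcal{G}\) over these intervals, we find for every \(z \in Q\)
\begin{equation}
\label{eqMonotone}
 - \partial_x \int_\Pi \mathcal{G} (z, z') \xi (z') \,dz' = \int_0^\infty \int_0^\infty \mathcal{G}_0 \bigl(z, (l (t, r'), r')\bigr) \,dt\,dr' > 0.
\end{equation}
Thus the stream function is even in \(x\), and its \(x\)-derivative is negative in \(Q\).

\section{Connectedness}
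\label{sectionConnected}

\subsection{Reformulation in terms of the vorticity}

Let \(\zeta\) be a vortex ring, \(\psi = K \zeta\) and \(\Psi = \psi - q\). For \(s \ge 0\), let \(F^* (s) = \sup_{t \in \R} (s t - F (t))\). Then \(F^* \ge 0\), \(F^* (0) = 0\) and
\begin{equation}
\label{eqFenchel}
 F^* (\zeta) = \zeta \Psi - F (\Psi).
\end{equation}
For bounded functions \(\xi \ge 0\) with bounded support we define
\[
 N (\xi) = \int_\Pi q \xi + F^* (\xi) \,d\nu.
\]
The first lemma is an instance of a standard duality argument \cite{Toland}.

\begin{lemma}
\label{lemmaDual}
If \(\zeta\) is a Fraenkel--Berger ring and \(N (\xi) = N (\zeta)\), then \(E (\xi) \le E (\zeta)\).
\end{lemma}

\begin{proof}
We have \(\xi \ne 0\), \(K \xi \in \mathcal{H}\) and \(\norm{K \xi}^2 = 2 E (\xi)\). The function \(\varphi = (E (\zeta)/E (\xi))^{1/2} K \xi\) therefore has the same norm as \(\psi\). By the definition of \(F^*\) and by \eqref{eqFenchel},
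\[
 2 \sqrt{E (\zeta) E (\xi)} - N (\xi) \le \int_\Pi F (\varphi - q) \,d\nu \le \int_\Pi F (\Psi) \,d\nu = 2 E (\zeta) - N (\zeta). \qedhere
\]
\end{proof}

Theorem~\ref{theoremConnected} is thereby reduced to the construction of a competitor.

\begin{proposition}
\label{propositionCompetitor}
Let \(\zeta\) be a Steiner symmetric vortex ring. If \(\{r > 0 : \Psi (0, r) > 0\}\) is not an interval, then there exists a bounded function \(\xi \ge 0\) with bounded support such that \(N (\xi) = N (\zeta)\) and \(E (\xi) > E (\zeta)\).
\end{proposition}

\begin{proof}[Proof of theorem~\ref{theoremConnected}]
Polarization preserves \(N\). By lemma~\ref{lemmaDual} and proposition~\ref{propositionSymmetry}, we may assume that \(\zeta\) is Steiner symmetric. By lemma~\ref{lemmaDual} and proposition~\ref{propositionCompetitor}, \(\Psi (0, \cdot)\) is positive exactly on an interval \((r_-, r_+)\). The core is bounded and \(\Psi_x < 0\) in \(Q\) by \eqref{eqMonotone}, so \eqref{eqShape} follows from the implicit function theorem.
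\end{proof}

\subsection{Monotonicity on spheres}

Following Ni \cite{Ni} (see also \cite{AF}), we regard functions of \((x, r)\) as functions on \(\R \times \R^4\), with \(r\) the modulus of the second variable. Formula \eqref{eqKernel} states that \(v = K \xi / r^2\) is the Newtonian potential of \(\xi\) in \(\R^5\), so that
\[
 - L v = \xi, \qquad \text{where } L = r^{-3} \dive (r^3 \nabla \, \cdot \,).
\]
If \(\xi\) is bounded with bounded support, then \(v \in W^{2, s}_{\mathrm{loc}} (\R^5)\) for every \(s < \infty\), and \(\abs{v} + \abs{z} \abs{\nabla v} = O (\abs{z}^{-3})\) at infinity.

In the polar coordinates \(x = \rho \cos \vartheta\), \(r = \rho \sin \vartheta\), one has \(\partial_\vartheta = x \partial_r - r \partial_x\). We call a function \emph{oblate} if it is even in \(x\) and nondecreasing in \(\vartheta \in (0, \pi/2]\) for every \(\rho\). Differentiating the equation, we see that \(u = \partial_\vartheta v\) satisfies
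\begin{equation}
\label{eqAngular}
 - L u + \frac{3}{r^2} u = \partial_\vartheta \xi
\end{equation}
in the sense of distributions in \(\Pi\).

We need a maximum principle for \(u\). Its proof uses the cut-off argument of H.\thinspace Berestycki, L.\thinspace Caffarelli and L.\thinspace Nirenberg \cite{BCN}.

\begin{lemma}
\label{lemmaMaximumRing}
Let \(\xi\) be bounded and even in \(x\), with bounded support, and let \(u = \partial_\vartheta (K \xi / r^2)\). Let \(w \in W^{1, 2}_{\mathrm{loc}} (Q) \cap C (Q)\) be positive. If
\begin{equation}
\label{eqSupersolution}
 \int_Q r^3 (w \nabla u - u \nabla w) \cdot \nabla \varphi + 3 r w u \varphi \ge 0
\end{equation}
for every nonnegative \(\varphi \in C^\infty_c (Q)\), then \(u \ge 0\) in \(Q\).
\end{lemma}

\begin{proof}
Let \(g = u / w\), so that \(w \nabla u - u \nabla w = w^2 \nabla g\). For \(\chi \in C^\infty_c (Q)\), the function \(\varphi = \chi^2 g_-\) is allowed in \eqref{eqSupersolution} by mollification. This gives
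\[
 3 \int_Q r \chi^2 u_-^2 \le - \int_Q r^3 w^2 \bigl(\chi^2 \abs{\nabla g_-}^2 + 2 \chi g_- \nabla g_- \cdot \nabla \chi\bigr) \le \int_Q r^3 u_-^2 \abs{\nabla \chi}^2.
\]
Take \(\chi = \eta (x / \varepsilon) \eta (r / \varepsilon) (1 - \eta (\abs{z} / R))\), where \(\eta : \R \to [0, 1]\) is smooth, vanishes on \((-\infty, 1]\) and equals \(1\) on \([2, \infty)\). The function \(u\) vanishes for \(x = 0\) and is locally H\"older continuous with exponent \(3/4\). Hence \(\abs{u} \le C x^{3/4}\) on bounded subsets of \(Q\), and the derivatives of the first two factors contribute \(O (\varepsilon^{1/2})\) to the right-hand side for fixed \(R\). Since \(u = O (\abs{z}^{-3})\), the derivative of the third factor contributes \(O (R^{-3})\). Letting \(\varepsilon \to 0\) and then \(R \to \infty\), we obtain \(u_- = 0\).
\end{proof}

\begin{lemma}
\label{lemmaOblate}
Every Steiner symmetric vortex ring \(\zeta = f (\Psi)\) is oblate.
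\end{lemma}

\begin{proof}
Consider first any smooth function \(v\) on \(Q\), and set \(\zeta = - L v\), \(\Psi = r^2 v - q\), \(u = \partial_\vartheta v\) and \(w = - v_x\). From \(L w = \zeta_x\) and \eqref{eqAngular} we get
\[
\begin{split}
 \dive \bigl(r^3 (w \nabla u - u \nabla w)\bigr) - 3 r w u & = x r^3 (v_x \zeta_r - v_r \zeta_x)\\
 & = x r (\Psi_x \zeta_r - \Psi_r \zeta_x) + x r^2 (2 v - W) \zeta_x.
\end{split}
\]
The left-hand side of \eqref{eqSupersolution} is therefore equal to
\begin{equation}
\label{eqTwoTerms}
 \int_Q \zeta \, (\Psi_x \partial_r - \Psi_r \partial_x) (x r \varphi) + \int_Q \zeta \, \partial_x \bigl(x r^2 (2 v - W) \varphi\bigr).
\end{equation}
Both expressions are continuous with respect to \(v \in W^{2, 2}_{\mathrm{loc}} (Q)\). So the equality also holds when \(\zeta\) is the given ring and \(v = K \zeta / r^2\).

In that case the first integral in \eqref{eqTwoTerms} vanishes, since \(\zeta \nabla \Psi = \nabla (F (\Psi))\). By Steiner symmetry, \(- \zeta_x\) is a nonnegative measure on \(Q\). It is supported in \(\bar{A}\), where \(2 v \ge W\) because \(k \ge 0\). The second integral is thus nonnegative when \(\varphi \ge 0\). As \(w > 0\) in \(Q\) by \eqref{eqMonotone}, lemma~\ref{lemmaMaximumRing} shows that \(v\) is oblate. Then so is \(\zeta = f \bigl(r^2 (v - \frac{W}{2})_+ - k\bigr)\).
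\end{proof}

\subsection{Interaction across a sphere}

We now place ourselves under the assumptions of proposition~\ref{propositionCompetitor}. There is then a point \(z_0 = (0, r_0)\) with \(\Psi (z_0) \le 0\) that lies between two points of \(A \cap \{x = 0\}\). By lemma~\ref{lemmaOblate}, \(\Psi \le 0\) on the whole half-circle \(\abs{z} = r_0\). The functions
\[
 \zeta_1 = \zeta \one_{\{\abs{z} < r_0\}}, \qquad \zeta_2 = \zeta \one_{\{\abs{z} > r_0\}}
\]
are nonzero and oblate. By \eqref{eqAngular} and lemma~\ref{lemmaMaximumRing} with \(w = 1\), their potentials \(v_j = K \zeta_j / r^2\) are oblate as well. We set \(N_j = N (\zeta_j) > 0\) and
\[
 Y (s) = \int_\Pi \zeta_1 (z) \, v_2 (s z) \, r^2 \,d\nu (z).
\]
The function \(Y\) is of class \(C^1\) on \((0, \infty)\), and \(Y (1)\) is the interaction energy of the two parts. The next two lemmas control its size and its behaviour under dilation.

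\begin{lemma}
\label{lemmaSize}
One has \(Y (1) \bigl(\frac{1}{N_1} + \frac{1}{N_2}\bigr) < 1\).
\end{lemma}

\begin{proof}
Let \(\theta_j = K \zeta_j (z_0) / q (z_0) > 0\). Since \(\Psi (z_0) \le 0\), we have \(\theta_1 + \theta_2 \le 1\). On the sphere \(\abs{z} = r_0\) of \(\R^5\), both \(v_1\) and \(v_2\) are largest at \(z_0\). The function \(v_2\) is harmonic inside this sphere, while \(v_1\) is harmonic outside and vanishes at infinity. By the maximum principle and the formula \(q / r^2 = W / 2 + k / r^2\),
\begin{align*}
 v_2 & \le v_2 (z_0), & \frac{q}{r^2} & \ge \frac{q (z_0)}{r_0^2} & & \text{if \(\abs{z} < r_0\)},\\
 v_1 & \le \frac{r_0^3}{\abs{z}^3} v_1 (z_0), & \frac{q}{r^2} & \ge \frac{q (z_0)}{\abs{z}^2} & & \text{if \(\abs{z} > r_0\)}.
\end{align*}
Thus \(K \zeta_2 \le \theta_2 q\) inside and \(K \zeta_1 < \theta_1 q\) outside. Since \(F^* \ge 0\), it follows that
\[
 Y (1) = \int_\Pi \zeta_1 K \zeta_2 \,d\nu \le \theta_2 N_1, \qquad Y (1) = \int_\Pi \zeta_2 K \zeta_1 \,d\nu < \theta_1 N_2. \qedhere
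\]
\end{proof}

\begin{lemma}
\label{lemmaConvexity}
Let \(\beta = - Y' (1) / 3\) and \(\alpha = Y (1) - \beta\). Then \(Y (s) \ge \alpha + \beta s^{-3}\) for every \(s \in (0, 1]\).
\end{lemma}

\begin{proof}
For \(s < 1\), the function \(z \mapsto v_2 (s z)\) is harmonic in a neighbourhood of the closed ball of radius \(r_0\) in \(\R^5\). Writing the Laplacian in polar coordinates, we get
\[
 \frac{(s^4 Y' (s))'}{s^2} = - 2 \int_0^{r_0} \int_0^{\pi/2} \zeta_1 (z) \, \partial_\vartheta \bigl(\sin^3 \vartheta \, \partial_\vartheta v_2 (s z)\bigr) \,d\vartheta \, \rho^4 \,d\rho.
\]
For fixed \(\rho\), the function \(\zeta_1\) is a superposition of indicator functions of intervals \((\vartheta_0, \pi/2)\). The function \(\partial_\vartheta v_2\) is nonnegative at \(\vartheta_0\) and vanishes at \(\pi/2\). So the right-hand side is nonnegative. Therefore \(Y' (s) \le Y' (1) s^{-4}\) on \((0, 1]\), and we conclude by integrating from \(s\) to \(1\).
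\end{proof}

\subsection{Construction of the competitor}

\begin{proof}[Proof of proposition~\ref{propositionCompetitor}]
For \(a = (a_1, a_2) \in (0, \infty)^2\), let
\[
 \xi_a (z) = \zeta_1 (z / a_1) + \zeta_2 (z / a_2).
\]
Set \(E_j = E (\zeta_j)\), \(P_j = W I (\zeta_j) > 0\) and \(M_j = N_j - P_j \ge 0\). By scaling,
\[
 E (\xi_a) = a_1^7 E_1 + a_2^7 E_2 + a_1^5 a_2^2 \, Y (a_1 / a_2), \qquad N \bigl(\zeta_j (\cdot / a_j)\bigr) = a_j^5 P_j + a_j^3 M_j.
\]
When \(a_1 \le 1 \le a_2\), the two terms of \(\xi_a\) are carried by disjoint sets, so that their values of \(N\) add up. Lemma~\ref{lemmaConvexity} then yields
\begin{equation}
\label{eqMinorant}
 E (\xi_a) - N (\xi_a) \ge \Phi (a),
\end{equation}
with equality at \(a = (1, 1)\), where
\[
 \Phi (a) = \sum_{j = 1}^2 \bigl(a_j^7 E_j - a_j^5 P_j - a_j^3 M_j\bigr) + \alpha a_1^5 a_2^2 + \beta a_1^2 a_2^5.
\]
We claim that \((1, 1)\) is a strict local minimum point of \(\Phi\).

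By the choice of \(\alpha\) and \(\beta\), the polynomial \(\Phi\) has the same gradient at \((1, 1)\) as \(E (\xi_a) - \sum_j N (\zeta_j (\cdot / a_j))\). Let \(F_j = F (\Psi) \one_{\{\zeta_j > 0\}}\). This function has bounded support, and it is Lipschitz continuous because \(F (\Psi) = 0\) for \(\abs{z} = r_0\). Using the symmetry of \(\Gamma\) and \eqref{eqFenchel}, we obtain
\[
\begin{split}
 \partial_j \Phi (1, 1) & = \frac{d}{ds} \Big\vert_{s = 1} s^3 \int_\Pi \zeta_j (z) \Psi (s z) - F^* (\zeta_j (z)) \,d\nu (z)\\
 & = \int_\Pi 3 F_j + z \cdot \nabla F_j \,d\nu = \int_\Pi \dive (r F_j z) = 0.
\end{split}
\]
In other words,
\[
 7 E_1 + 5 \alpha + 2 \beta = 5 P_1 + 3 M_1, \qquad 7 E_2 + 2 \alpha + 5 \beta = 5 P_2 + 3 M_2.
\]
We use these identities to eliminate \(E_1\) and \(E_2\) from the Hessian of \(t \mapsto \Phi (e^{t_1}, e^{t_2})\) at the origin:
\begin{multline*}
 \sum_{j = 1}^2 (49 E_j - 25 P_j - 9 M_j) t_j^2 + \alpha (5 t_1 + 2 t_2)^2 + \beta (2 t_1 + 5 t_2)^2\\
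 = \sum_{j = 1}^2 (10 P_j + 12 M_j) t_j^2 - 10 \, Y (1) (t_1 - t_2)^2.
\end{multline*}
By the Cauchy--Schwarz inequality, this is at least
\[
 10 \Bigl(1 - \frac{Y (1)}{N_1} - \frac{Y (1)}{N_2}\Bigr) (N_1 t_1^2 + N_2 t_2^2),
\]
which is positive definite by lemma~\ref{lemmaSize}. The claim is proved.

The function \(\sum_j (a_j^5 P_j + a_j^3 M_j)\) is continuous and strictly increasing in each variable. Hence there are points \(a\) arbitrarily close to \((1, 1)\) with \(a_1 < 1 < a_2\) and \(N (\xi_a) = N (\zeta)\). If such a point is close enough to \((1, 1)\), then \(E (\xi_a) > E (\zeta)\) by \eqref{eqMinorant} and the claim.
\end{proof}

\begin{remark}
In the last step, \(a\) could instead be chosen to preserve the impulse, or to preserve the circulation \(\int_\Pi \xi \,d\nu\). Theorem~\ref{theoremConnected} therefore also holds for a vortex ring that maximizes \(E - N\) under either one of these constraints.
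\end{remark}

\section{Rings with many components}
\label{sectionDisconnected}

We prove theorem~\ref{theoremDisconnected} by maximizing \(J = E - I\). A ring of very small circulation can keep pace with the other rings at a large radius, provided that it is thin enough. We shall add such rings one at a time.

\subsection{Tools for the construction}

Formula \eqref{eqKernel} shows that \(\Gamma\) is bounded above and below by constant multiples of
\begin{equation}
\label{eqKernelSize}
 \sqrt{r r'} \log \Bigl(1 + \frac{(r r')^{3/2}}{\abs{z - z'}^3}\Bigr).
\end{equation}
Distinguishing the cases \(r' \le 2 r\) and \(r' > 2 r\), we deduce that
\begin{equation}
\label{eqKernelUpper}
 \Gamma (z, z') \le C r \log \Bigl(2 + \frac{r}{\abs{z - z'}}\Bigr).
\end{equation}
We write \(h (r) = r \log (2 + r)\).

\begin{lemma}
\label{lemmaThin}
There exist positive constants \(C_0\), \(c_0\) and \(\gamma_0\) with the following property. Let \(\kappa > 0\), \(0 < \varepsilon \le \frac{1}{4}\) and \(\gamma = \kappa \log \frac{1}{\varepsilon}\). If
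\begin{equation}
\label{eqThin}
 0 \le \eta \le \frac{\kappa}{\varepsilon^2} \qquad \text{and} \qquad \int_\Pi \eta \,d\nu \le \kappa,
\end{equation}
then \(K \eta \le C_0 \gamma h (r)\). If \(\gamma \ge \gamma_0\), then some \(\eta\) with bounded support satisfies \eqref{eqThin} and \(J (\eta) \ge c_0 \kappa \gamma^2\).
\end{lemma}

\begin{proof}
Let \(\tau = \varepsilon (1 + r)^{-3/2}\). We split the integral that defines \(K \eta (z)\) at \(\abs{z - z'} = \tau r\). By \eqref{eqKernelUpper},
\[
 K \eta (z) \le C r \Bigl(\kappa + \frac{\kappa}{\varepsilon^2} \tau^2 r^3\Bigr) \log \frac{1}{\tau} \le C_0 \gamma h (r).
\]
Next let \(B\) be the disc of radius \(\varepsilon\) centred at \((0, \rho)\), with \(\rho \ge 1\). The function \(\eta = \kappa \one_B / \nu (B)\) satisfies \eqref{eqThin}. By \eqref{eqKernelSize}, \(J (\eta) \ge \kappa (c \gamma \rho - 2 \rho^2)\) for an absolute constant \(c > 0\). We take \(\gamma_0 = 4 / c\) and \(\rho = c \gamma / 4\).
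\end{proof}

\begin{lemma}
\label{lemmaGap}
There exists \(R_0 > 0\) such that, if \(\xi \ge 0\), \(\int_\Pi \xi \,d\nu \le 1\) and \(R \ge R_0\), then for some \(r \in (R, 2 R)\) one has \(K \xi (x, r) < r^2 / 2\) for all \(x \in \R\).
\end{lemma}

\begin{proof}
For \(r \in (R, 2 R)\), inequality \eqref{eqKernelUpper} gives
\[
 \sup_{x \in \R} K \xi (x, r) \le C R \int_\Pi \log \Bigl(2 + \frac{2 R}{\abs{r - r'}}\Bigr) \xi (z') \,d\nu (z').
\]
The mean value of the right-hand side over \(r \in (R, 2 R)\) is at most \(C' R\), which is less than \(R^2 / 2\) for large \(R\).
\end{proof}

Given \(0 = \lambda_0 < \dotsb < \lambda_m\) and \(1 = \kappa_0 > \dotsb > \kappa_m > 0\), let \(\mathcal{C}_m\) be the set of functions \(\xi\) of finite impulse such that
\[
 0 \le \xi \le \lambda_m \qquad \text{and} \qquad \int_\Pi (\xi - \lambda_{j - 1})_+ \,d\nu \le \kappa_j \quad \text{for \(1 \le j \le m\)}.
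\]
By lemma~\ref{lemmaThin} with \(\kappa = 1\) and \(\varepsilon\) small, there is a constant \(D_m\) such that
\begin{equation}
\label{eqClassBound}
 K \xi \le D_m h (r) \qquad \text{for every \(\xi \in \mathcal{C}_m\)}.
\end{equation}
In particular \(J_m = \sup_{\mathcal{C}_m} J\) is finite. The following existence result is of a standard type \cite{FT,BB}.

\begin{lemma}
\label{lemmaExistence}
The supremum \(J_m\) is attained. The support of every maximizer \(\zeta\) is bounded and is contained in \(\{K \zeta \ge r^2 / 2\}\).
\end{lemma}

\begin{proof}
Let \(\xi \in \mathcal{C}_m\) and \(\eta = \xi \one_{\{K \xi < r^2 / 2\}}\). Then \(\xi - \eta \in \mathcal{C}_m\), and
\[
 J (\xi - \eta) - J (\xi) = \int_\Pi \eta \, \Bigl(\frac{r^2}{2} - K \xi\Bigr) \,d\nu + E (\eta)
\]
is positive unless \(\eta = 0\). So a maximizer \(\zeta\) vanishes almost everywhere on \(\{K \zeta < r^2 / 2\}\). By \eqref{eqClassBound}, this set contains \(\{r > R\}\) for some \(R\) that depends only on \(D_m\). It follows that \(\zeta \in L^1 \cap L^\infty (\R^5)\). Its potential \(K \zeta / r^2\) is thus continuous and tends to \(0\) at infinity, and the second assertion follows.

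The same computation provides a maximizing sequence \((\xi_n)\) supported in \(\{r \le R\}\). By the one-dimensional Riesz rearrangement inequality, we may take each \(\xi_n\) Steiner symmetric. By \eqref{eqKernelSize}, \(\int_\R \Gamma (z, z') \,dx\) is bounded for \(r, r' \le R\). Since \(K \xi_n\) is nonincreasing in \(\abs{x}\), this gives \(K \xi_n \le C / \abs{x}\) for \(r \le R\). In the double integral \(E (\xi_n)\), the region where \(\abs{x} > T\) or \(\abs{x'} > T\) therefore contributes at most \(C / T\). On the remaining region \(\Gamma\) is square integrable. Hence \(E\) passes to the limit along a subsequence that converges weakly in \(L^2 (\nu)\). The impulse and the constraints are weakly lower semicontinuous, so the limit is a maximizer.
\end{proof}

\subsection{Choice of the parameters}

\begin{proposition}
\label{propositionInduction}
For every \(m \ge 0\) there exist parameters \(\lambda_j\), \(\kappa_j\) and radii \(R_j > 2 R_{j - 1}\), for \(1 \le j \le m\), such that every \(\xi \in \mathcal{C}_m\) with \(J (\xi) > J_m - \kappa_m\) has positive integral over each of the strips \(Z_j = \{2 R_{j - 1} < r < R_j\}\).
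\end{proposition}

\begin{proof}
For \(m = 0\) there is nothing to prove. Assume that the parameters have been chosen up to the index \(m\). We shall first fix a large \(\gamma \ge \gamma_0\), and then a small \(\kappa \in (0, \kappa_m)\) for which \(\varepsilon = e^{- \gamma / \kappa} \le \frac{1}{4}\). We set \(\kappa_{m + 1} = \kappa\) and \(\lambda_{m + 1} = \lambda_m + \kappa / \varepsilon^2\).

Fix a maximizer \(\zeta\) in \(\mathcal{C}_m\), and let \(\eta\) be given by the second part of lemma~\ref{lemmaThin}. The function \((1 - \kappa / \kappa_m) \zeta + \eta\) belongs to \(\mathcal{C}_{m + 1}\), because \((1 - \kappa / \kappa_m) \kappa_j + \kappa \le \kappa_j\) for \(j \le m\). Since \(\Gamma > 0\), we deduce that
\begin{equation}
\label{eqLower}
 J_{m + 1} \ge J_m + \kappa \bigl(c_0 \gamma^2 - 2 E (\zeta) / \kappa_m\bigr).
\end{equation}

Conversely, any \(\xi \in \mathcal{C}_{m + 1}\) is the sum of \(\xi' = \min (\xi, \lambda_m) \in \mathcal{C}_m\) and of a function \(\xi''\) that satisfies \eqref{eqThin}. By \eqref{eqClassBound} and lemma~\ref{lemmaThin},
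\begin{equation}
\label{eqUpper}
 J (\xi) \le J (\xi') + \int_\Pi b \, \xi'' \,d\nu, \qquad \text{where } b (r) = (D_m + C_0 \gamma) h (r) - \frac{r^2}{2}.
\end{equation}
Let \(b_0 = (D_m + C_0 \gamma) h (2 R_m)\). We fix \(\gamma\) so large that \(c_0 \gamma^2 - 2 E (\zeta) / \kappa_m \ge b_0 + 1\). We next choose \(R_{m + 1} > 2 R_m\) such that \(b \le 0\) on \([R_{m + 1}, \infty)\); then \(b \le b_0\) outside \(Z_{m + 1}\). Finally, we take \(\kappa\) so small that \(\kappa \sup b \le \kappa_m\).

If \(J (\xi) > J_{m + 1} - \kappa\), then \eqref{eqLower} and \eqref{eqUpper} give
\[
 J (\xi') + \int_\Pi b \, \xi'' \,d\nu > J_m + \kappa b_0.
\]
The integral is at most \(\kappa_m\). Hence \(J (\xi') > J_m - \kappa_m\), and \(\xi'\) has positive integral over \(Z_1, \dotsc, Z_m\). Since \(J (\xi') \le J_m\), the integral also exceeds \(\kappa b_0\). Hence \(\xi''\) has positive integral over \(Z_{m + 1}\).
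\end{proof}

\begin{proof}[Proof of theorem~\ref{theoremDisconnected}]
Take the parameters of proposition~\ref{propositionInduction}, and let \(\zeta\) be any maximizer of \(J\) in \(\mathcal{C}_m\). Its support meets each strip \(Z_j\). By lemmas~\ref{lemmaGap} and \ref{lemmaExistence}, it misses a horizontal line between any two consecutive strips. So it has at least \(m\) components.

All the rearrangements of \(\zeta\) with impulse \(I (\zeta)\) lie in \(\mathcal{C}_m\). Therefore \(\zeta\) maximizes \(E\) among them, and every other maximizer of this problem also maximizes \(J\) in \(\mathcal{C}_m\).

It remains to check that \(\zeta\) is a vortex ring, which we do as in \cite{Burton87}. Let \(S = K \zeta - r^2 / 2\). Since \(E\) is a nonnegative quadratic form, \(J (\xi) \ge J (\zeta) + \int_\Pi (\xi - \zeta) S \,d\nu\) for \(\xi \in \mathcal{C}_m\). Exchanging the values of \(\zeta\) on two bounded sets of equal measure thus cannot increase \(\int_\Pi \zeta S \,d\nu\). Consequently, for almost every \((z, z')\), the inequality \(S (z) > S (z')\) implies \(\zeta (z) \ge \zeta (z')\). The level sets of \(S\) are null by proposition~\ref{propositionSymmetry} and \eqref{eqMonotone}. It follows that \(\zeta\) is a nondecreasing function of \(S\), which vanishes where \(S < 0\). That is, \(\zeta = f (S - k)\) for a vorticity function \(f\) and some \(k \ge 0\).
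\end{proof}

\section{Vortex pairs}
\label{sectionPairs}

In this section \(\psi = G \omega\) and \(\Psi = \psi - W r\). The odd extension of \(\psi\) belongs to \(W^{2, p}_{\mathrm{loc}} (\R^2) \cap C^1 (\R^2)\). Until the proof of theorem~\ref{theoremPairs} is complete, \(\omega\) is a Steiner symmetric vortex pair.

\subsection{Derivatives along translations and rotations}

For \(c \in \R\), we compare the two functions
\[
 w = - \Psi_x \qquad \text{and} \qquad u_c = x \Psi_r - (r - c) \Psi_x.
\]
The second one is the angular derivative of \(\Psi\) about the point \((0, c)\). The kernel \(\mathcal{G}_0\) is now the Green function of the quadrant, so that on bounded subsets of \(Q \times Q\)
\begin{equation}
\label{eqQuadrant}
 \mathcal{G}_0 (z, z') = \frac{1}{4 \pi} \log \Bigl(1 + \frac{16 x r x' r'}{\abs{z - z'}^2 \abs{z + z'}^2}\Bigr) \ge \frac{x r x' r'}{C}.
\end{equation}
By \eqref{eqMonotone}, on bounded subsets of \(Q\) we have
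\begin{equation}
\label{eqHopf}
 w \ge \frac{x r}{C}.
\end{equation}
We can thus write, in \(Q\),
\[
 u_c = w \, (g - c), \qquad \text{where } g = r + \frac{x \Psi_r}{w}.
\]
Geometrically, the normal to the streamline at \(z\) meets the line \(x = 0\) at the height \(g (z)\).

\begin{lemma}
\label{lemmaFar}
One has \(W > 0\), and for every \(c \in \R\) the set \(\{z \in Q : u_c (z) > 0\}\) is bounded.
\end{lemma}

\begin{proof}
In \eqref{eqPair}, take \(\varphi\) equal to \(x \eta (r / \varepsilon)\) near the support of \(\omega\), with \(\eta\) as in the proof of lemma~\ref{lemmaMaximumRing}. The term that contains \(\eta'\) is bounded by \(C \int_{\{r < 2 \varepsilon\}} \omega \abs{\psi_x} / r\). It tends to \(0\) with \(\varepsilon\), since \(\psi_x / r\) is locally square integrable by Hardy's inequality. Therefore
\[
 W \int_\Pi \omega = \int_\Pi \omega \psi_r = \frac{1}{2 \pi} \int_\Pi \int_\Pi \frac{(r + r') \, \omega (z) \omega (z')}{(x - x')^2 + (r + r')^2} \,dz\,dz' > 0,
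\]
because the antisymmetric part of \(\partial_r G\) contributes nothing.

The odd extension of \(\psi\) is harmonic and \(O (\abs{z}^{-1})\) near infinity, so \(\nabla \psi = O (\abs{z}^{-2})\) and \(D^2 \psi = O (\abs{z}^{-3})\). As \(\psi_x (0, r) = 0\), we also have \(\psi_x = O (x \abs{z}^{-3})\) in \(Q\). Hence \(u_c = x \, (- W + O (\abs{z}^{-2}))\).
\end{proof}

The next identity does not involve a vorticity function. It is an analogue, for one translation and one rotation, of the equation for the direction of the velocity used by F.\thinspace Hamel and N.\thinspace Nadirashvili \cite{HN}.

\begin{lemma}
\label{lemmaDivergence}
One has \(\dive (w^2 \nabla g) = 0\) weakly in \(Q\).
\end{lemma}

\begin{proof}
The Laplacian commutes with translations and rotations. For a smooth function \(\Psi\) and \(\omega = - \Delta \Psi\), this gives \(w \Delta u_0 - u_0 \Delta w = x (\Psi_x \omega_r - \Psi_r \omega_x)\). Thus, for \(\varphi \in C^\infty_c (Q)\),
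\[
 \int_Q (w \nabla u_0 - u_0 \nabla w) \cdot \nabla \varphi = \int_Q \omega \, (\Psi_x \partial_r - \Psi_r \partial_x) (x \varphi).
\]
By density this holds for every \(\Psi \in W^{2, 2}_{\mathrm{loc}} (Q)\). For a vortex pair the right-hand side vanishes by \eqref{eqPair}, and \(w \nabla u_0 - u_0 \nabla w = w^2 \nabla g\).
\end{proof}

\begin{lemma}
\label{lemmaNodal}
If \(U\) is a bounded connected component of \(\{z \in Q : u_c (z) \ne 0\}\), then there exists \(s > 0\) such that \((s, 0) \in \partial U\) and \(u_c (s, 0) \ne 0\).
\end{lemma}

\begin{proof}
Suppose not. Since \(u_c (0, r) = 0\), the function \(u_c\) then vanishes on \(\partial U\), and \(u_c \one_U \in W^{1, 2}_0 (Q)\). Let \(\chi = \eta (x / \varepsilon) \eta (r / \varepsilon)\). Testing the equation of lemma~\ref{lemmaDivergence} against \(\chi^2 u_c \one_U / w\), we obtain
\[
 \int_U \chi^2 w^2 \abs{\nabla g}^2 \le 4 \int_U u_c^2 \abs{\nabla \chi}^2 \le C \int_{U \cap \{\min (x, r) < 2 \varepsilon\}} \frac{u_c^2}{x^2} + \frac{u_c^2}{r^2}.
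\]
By Hardy's inequality the right-hand side tends to \(0\) with \(\varepsilon\). So \(g\) is equal on \(U\) to a constant different from \(c\). This is impossible, because \(g\) is continuous in \(Q\) and \(g = c\) on the nonempty set \(\partial U \cap Q\).
\end{proof}

\subsection{Stagnation points}

We count critical points by means of nodal domains, in the spirit of X.\thinspace Cabr\'e and S.\thinspace Chanillo \cite{CC}.

\begin{proposition}
\label{propositionUnimodal}
There exists \(r_0 > 0\) such that \(\Psi_r (0, r) > 0\) for \(0 \le r < r_0\) and \(\Psi_r (0, r) < 0\) for \(r > r_0\).
\end{proposition}

\begin{proof}
On the horizontal axis, \(u_c (x, 0) = x \Psi_r (x, 0)\). Since \(\psi (x, 0) = 0\) and \(\psi_x < 0\) in \(Q\), the function \(\Psi_r (\cdot, 0)\) is nonincreasing on \([0, \infty)\).

If \(c\) is smaller than some value of \(g\), then \(\{u_c > 0\} \cap Q\) is not empty. Lemmas~\ref{lemmaFar} and \ref{lemmaNodal} give \(s > 0\) with \(\Psi_r (s, 0) > 0\), and hence \(\Psi_r (0, 0) > 0\). Also, \(\Psi_r (0, r) \to - W < 0\) as \(r \to \infty\). It therefore suffices to show that \(\Psi_r (0, \cdot)\) has at most one zero.

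Suppose that it vanishes at \(a\) and \(b\), with \(0 < a < b\), and fix \(c \in (a, b)\). By \eqref{eqHopf}, the function \(g\) tends to \(a\) at the point \((0, a)\) and to \(b\) at the point \((0, b)\). So a half-disc about \((0, a)\) lies in a component \(U_-\) of \(\{u_c < 0\} \cap Q\), and a half-disc about \((0, b)\) lies in a component \(U_+\) of \(\{u_c > 0\} \cap Q\).

By lemmas~\ref{lemmaFar} and \ref{lemmaNodal}, there is a point \((s, 0) \in \partial U_+\) with \(s > 0\) and \(\Psi_r (s, 0) > 0\). By continuity, \(U_+\) contains a half-disc about it. We join \((0, b)\) to \((s, 0)\) by a simple polygonal arc that lies in \(U_+\) apart from its endpoints. Together with the segments from the origin to these endpoints, the arc bounds a Jordan domain \(D \subset Q\), which contains a half-disc about \((0, a)\).

The set \(U_-\) is connected and does not meet \(\partial D\), so \(U_- \subset D\). Lemma~\ref{lemmaNodal} then gives \(s' \in (0, s]\) with \(\Psi_r (s', 0) < 0\). This contradicts the monotonicity of \(\Psi_r (\cdot, 0)\).
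\end{proof}

\begin{proof}[Proof of theorem~\ref{theoremPairs}]
For each \(r > 0\), the function \(\Psi (\cdot, r)\) is even, has negative derivative on \((0, \infty)\) and tends to \(- W r\) at infinity. By proposition~\ref{propositionUnimodal}, \((0, r_0)\) is the only critical point of \(\Psi\) in \(\Pi\), and \(M = \Psi (0, r_0) > 0\) is the maximum. For the same reasons, \(\{\Psi > t\}\) has the form \eqref{eqShape} for every \(t \in [0, M)\).

For \(t \in (0, M)\), the set \(\{\Psi = t\}\) is a compact one-dimensional \(C^1\) manifold. The highest and the lowest point of each of its components lie on the line \(x = 0\). That line contains only two points of the set, so there is just one component.

The map \(\Theta (x, r) = (\Psi (x, r), r)\) is a \(C^1\) diffeomorphism from \(Q\) onto
\[
 O = \{(t, r) : r > 0 \text{ and } - W r < t < \Psi (0, r)\}.
\]
Equation \eqref{eqPair} extends to test functions in \(C^1_c (\Pi)\). Taking \(\varphi = \phi \circ \Theta\), we find that \(\int_O (\omega \circ \Theta^{-1}) \, \phi_r = 0\) for every \(\phi \in C^\infty_c (O)\). By proposition~\ref{propositionUnimodal}, the section of \(O\) at each \(t < M\) is a nonempty interval. Hence \(\omega = f (\Psi)\) almost everywhere, for a function \(f\) on \((- \infty, M)\). Steiner symmetry shows that \(f\) has a representative that is nondecreasing near each point, and therefore on \((- \infty, M)\).

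For \(t < 0\), the set \(\{\Psi > t\}\) contains an infinite strip, so \(f (t) = 0\). Thus \(k = \inf \{t : f (t) > 0\}\) lies in \([0, M)\), and \(\{\omega > 0\} = \{\Psi > k\}\) up to a null set.
\end{proof}

\subsection{Maximizers and monotone vorticity functions}

\begin{proof}[Proof of corollary~\ref{corollaryPairs}]
We must show that a translate of \(\omega\) is a Steiner symmetric vortex pair.

In case (a), the symmetry follows from proposition~\ref{propositionSymmetry}. For \(\varphi \in C^\infty_c (\Pi)\), transport \(\omega\) by the area-preserving flow of \(X = (\varphi_r, - \varphi_x)\). The energy and the impulse vary in a \(C^1\) way, with initial derivatives \(\int_\Pi \omega \, X \cdot \nabla \psi\) and \(\int_\Pi \omega \, X \cdot \nabla r\). The latter is nonzero for some \(\varphi_0\), because \(\omega\) is not independent of \(x\). We apply the Lagrange multiplier rule to the composition of the flows of \(\varphi\) and \(\varphi_0\). This gives \eqref{eqPair}, with a constant \(W\) determined by \(\varphi_0\).

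In case (b), equation \eqref{eqPair} holds because \(\omega \nabla \Psi = \nabla (F (\Psi - k))\). The symmetry is obtained by moving planes, a classical method for this problem \cite{Fraenkel}. Let \(\omega\) be supported in \(S = [- R, R] \times [0, R]\). On \(\Pi_\lambda\), set \(\delta_\lambda = \omega \circ \sigma_\lambda - \omega\) and \(d_\lambda = \psi \circ \sigma_\lambda - \psi\), so that
\begin{equation}
\label{eqPlanes}
 d_\lambda = \int_{\Pi_\lambda} \mathcal{G}_\lambda (\cdot, z') \delta_\lambda (z') \,dz', \qquad \delta_\lambda = f (\Psi - k + d_\lambda) - f (\Psi - k).
\end{equation}
Let \(\lambda_*\) be the infimum of the numbers \(\mu\) such that \(\delta_\lambda \ge 0\) for every \(\lambda \ge \mu\). Then \(\lambda_* \le R\), and \(\lambda_* \ge - R\) by \eqref{eqMoment}. By continuity in \(L^1\), we have \(\delta_{\lambda_*} \ge 0\). It is enough to prove that \(\delta_{\lambda_*} = 0\), and we assume the contrary.

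The function \(f\) has a Lipschitz constant \(\Lambda\) on a neighbourhood of \(- k\). Since \(\abs{\Psi} \le C r\), we can fix \(\varepsilon > 0\) with \(\Lambda \varepsilon^2 < 2\) such that \(\Psi - k\) lies in that neighbourhood whenever \(r < \varepsilon\). The quotient
\[
 \frac{d_\lambda (z)}{x - \lambda} = - \int_{-1}^1 \psi_x \bigl(\lambda + t (x - \lambda), r\bigr) \,dt
\]
extends continuously to all \(\lambda\) and \(z\). For \(\lambda = \lambda_*\), it is at least \(r / C\) on \(S \cap \{x \ge \lambda_*\}\), by \eqref{eqQuadrant} and \eqref{eqPlanes}. Hence, for \(\lambda\) close to \(\lambda_*\), we have \(d_\lambda > 0\) on \(S \cap \Pi_\lambda \cap \{r \ge \varepsilon\}\). As \(\omega = 0\) outside \(S\), it follows that \(\delta_\lambda \ge 0\) for \(r \ge \varepsilon\). For \(r < \varepsilon\) we have \(\delta_\lambda \ge - \Lambda \sup (d_\lambda)_-\). Moreover,
\[
 \int_{\{r' < \varepsilon\}} G (z, z') \,dz' = \int_0^\varepsilon \min (r, r') \,dr' \le \frac{\varepsilon^2}{2}.
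\]
So \eqref{eqPlanes} gives \(\sup (d_\lambda)_- \le \frac{1}{2} \Lambda \varepsilon^2 \sup (d_\lambda)_-\). Thus \(d_\lambda \ge 0\), and then \(\delta_\lambda \ge 0\), for all \(\lambda\) close to \(\lambda_*\). This contradicts the definition of \(\lambda_*\).
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACJSW} K. Abe, K. Choi, I.-J. Jeong, Y.-J. Sim and K. Woo, \emph{Existence and stability of Sadovskii vortices: from patch to smooth vortices}, arXiv:2507.00910.

\bibitem{AF} C. J. Amick and L. E. Fraenkel, \emph{The uniqueness of Hill's spherical vortex}, Arch. Rational Mech. Anal. \textbf{92} (1986), 91--119.

\bibitem{BB} T. V. Badiani and G. R. Burton, \emph{Vortex rings in \(\R^3\) and rearrangements}, Proc. R. Soc. Lond. A \textbf{457} (2001), 1115--1135.

\bibitem{BWW} T. Bartsch, T. Weth and M. Willem, \emph{Partial symmetry of least energy nodal solutions to some variational problems}, J. Anal. Math. \textbf{96} (2005), 1--18.

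\bibitem{Benjamin} T. B. Benjamin, \emph{The alliance of practical and analytical insights into the nonlinear problems of fluid mechanics}, Lecture Notes in Math., vol. 503, Springer, 1976, 8--29.

\bibitem{BCN} H. Berestycki, L. Caffarelli and L. Nirenberg, \emph{Further qualitative properties for elliptic equations in unbounded domains}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{25} (1997), 69--94.

\bibitem{Burton87} G. R. Burton, \emph{Rearrangements of functions, maximization of convex functionals, and vortex rings}, Math. Ann. \textbf{276} (1987), 225--253.

\bibitem{Burton88} G. R. Burton, \emph{Steady symmetric vortex pairs and rearrangements}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{108} (1988), 269--290.

\bibitem{Burton03} G. R. Burton, \emph{Vortex-rings of prescribed impulse}, Math. Proc. Cambridge Philos. Soc. \textbf{134} (2003), 515--528.

\bibitem{Burton21} G. R. Burton, \emph{Compactness and stability for planar vortex-pairs with prescribed impulse}, J. Differential Equations \textbf{270} (2021), 547--572.

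\bibitem{CC} X. Cabr\'e and S. Chanillo, \emph{Stable solutions of semilinear elliptic problems in convex domains}, Selecta Math. (N.S.) \textbf{4} (1998), 1--10.

\bibitem{CJS} K. Choi, I.-J. Jeong and Y.-J. Sim, \emph{On existence of Sadovskii vortex patch: a touching pair of symmetric counter-rotating uniform vortices}, arXiv:2406.11379.

\bibitem{dVVS} S. de Valeriola and J. Van Schaftingen, \emph{Desingularization of vortex rings and shallow water vortices by a semilinear elliptic problem}, Arch. Ration. Mech. Anal. \textbf{210} (2013), 409--450.

\bibitem{Fraenkel} L. E. Fraenkel, \emph{An introduction to maximum principles and symmetry in elliptic problems}, Cambridge University Press, 2000.

\bibitem{FB} L. E. Fraenkel and M. S. Berger, \emph{A global theory of steady vortex rings in an ideal fluid}, Acta Math. \textbf{132} (1974), 13--51.

\bibitem{FT} A. Friedman and B. Turkington, \emph{Vortex rings: existence and asymptotic estimates}, Trans. Amer. Math. Soc. \textbf{268} (1981), 1--37.

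\bibitem{Rigidity} \emph{Geometric rigidity of variational Sadovskii vortices}, preprint, arXiv:2612.16260.

\bibitem{HN} F. Hamel and N. Nadirashvili, \emph{A Liouville theorem for the Euler equations in the plane}, Arch. Ration. Mech. Anal. \textbf{233} (2019), 599--642.

\bibitem{HT} D. Huang and J. Tong, \emph{Steady contiguous vortex-patch dipole solutions of the 2D incompressible Euler equation}, arXiv:2406.09849.

\bibitem{MVS} V. Moroz and J. Van Schaftingen, \emph{Groundstates of nonlinear Choquard equations: existence, qualitative properties and decay asymptotics}, J. Funct. Anal. \textbf{265} (2013), 153--184.

\bibitem{Ni} W.-M. Ni, \emph{On the existence of global vortex rings}, J. Analyse Math. \textbf{37} (1980), 208--247.

\bibitem{Norbury} J. Norbury, \emph{Steady planar vortex pairs in an ideal fluid}, Comm. Pure Appl. Math. \textbf{28} (1975), 679--700.

\bibitem{QZ} G. Qin and W. Zhan, \emph{Global continuation of Norbury vortex rings}, arXiv:2611.39903.

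\bibitem{Toland} J. F. Toland, \emph{Duality in nonconvex optimization}, J. Math. Anal. Appl. \textbf{66} (1978), 399--415.

\bibitem{Turkington} B. Turkington, \emph{On steady vortex flow in two dimensions. I, II}, Comm. Partial Differential Equations \textbf{8} (1983), 999--1030, 1031--1071.

\end{thebibliography}

\end{document}
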